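# One more photon in rare K decays: Standard Model and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two rules used in the analysis of $K_L\to\pi^0\ell^+\ell^-$ and $K_L\to\ell^+\ell^-$ fail when one more photon is exchanged. First, two-photon exchange also contributes to indirect CP violation. This amplitude is derived in closed form at leading chiral order, and it lowers the pseudoscalar part of $K_L\to\pi^0\mu^+\mu^-$, so far treated as purely short-distance, by $(8\pm3)\%$. Second, tensor operators do induce $K_L\to\ell^+\ell^-$. Barring cancellations, this improves the limit on one tensor coupling by a factor of about 400, and keeps a single tensor operator some 800 times below the experimental bound on $K_L\to\pi^0e^+e^-$.

## 1. Two-photon CP violation in the Standard Model

The Standard Model (SM) prediction for $K_L\to\pi^0\ell^+\ell^-$ reviewed in [1] has three parts [2,3]: direct CP violation, indirect CP violation through one photon, and a CP-conserving two-photon term. The latest analyses keep this decomposition [4]. It implies that lepton pairs in the $0^{-+}$ state come only from short distances.

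A fourth part is computed here. Related pole diagrams were evaluated for $K^+\to\pi^+\mu^+\mu^-$ in [5], and the local terms for the $K_S$ mode were discussed in [6]. A similar interplay of mixing and long distances is known in $K_S\to\mu^+\mu^-$ [7].

### 1.1 The short-distance amplitude

Let $p$, $k$ and $q$ be the kaon, pion and dilepton momenta, and set $M=m_{K^0}$, $r=m_{\pi^0}/M$, $z=q^2/M^2$,
$$\beta^2=1-\frac{4m_\ell^2}{q^2},\qquad \beta_\pi^2=[(1-r)^2-z]\,[(1+r)^2-z].$$
With $j_\mu=\bar\ell\gamma_\mu\gamma_5\ell$ and $\lambda_t=V_{ts}^*V_{td}$, the axial interaction is
$$\mathcal L_A=c\,\bar s\gamma^\mu(1-\gamma_5)d\,j_\mu+\text{h.c.},\qquad \operatorname{Im}c=\frac{G_F\,\alpha(M_Z)}{\sqrt2}\,w\operatorname{Im}\lambda_t .$$

For a direct comparison we take from [2] the SM value $w=-0.68$, $\operatorname{Im}\lambda_t=1.407\cdot10^{-4}$ and the $K\to\pi$ form factors
$$f_0=\frac{0.939}{1-0.18z},\qquad f_+=\frac{0.939}{1-0.32z}.$$
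For $\alpha(M_Z)=1/128$, this gives $\operatorname{Im}c=-6.17\cdot10^{-12}\,\text{GeV}^{-2}$.

The $0^{-+}$ amplitude is written $\mathcal M=P(z)\,q\cdot j$. It does not interfere with other waves in the unpolarized mass spectrum. The spin sum $\sum|q\cdot j|^2=8m_\ell^2q^2$ yields
$$\frac{d\Gamma_P}{dz}=\frac{M^3m_\ell^2}{32\pi^3}\,\beta\beta_\pi\,z\,|P(z)|^2 .\tag{1}$$

### 1.2 The long-distance amplitude

At leading order in Chiral Perturbation Theory (ChPT), only neutral mesons take part. Write $U=e^{iX}$ and $L_\mu=-iU^\dagger\partial_\mu U$, with $F=92.1$ MeV and
$$FX_{11}=\pi^0+\eta/\sqrt3,\qquad F(X_{22}-X_{33})=\sqrt3\eta-\pi^0,\qquad FX_{23}=\sqrt2K^0 .$$
The left-handed currents are $\bar q_{Lj}\gamma^\mu q_{Li}=\frac12F^2L^\mu_{ij}$. The matrix $U$ is block diagonal and commutes with the quark charge matrix $Q$. From $L=\partial X-\frac i2[X,\partial X]+\dots$,
$$L_{11}=\partial X_{11},\qquad L_{23}=\frac{\sqrt2}{F}\Big[\partial K^0-\frac{i}{2F}(\sqrt3\eta-\pi^0)\overleftrightarrow\partial K^0\Big]+\dots,\tag{2}$$
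where $a\overleftrightarrow\partial b=a\,\partial b-b\,\partial a$.

In these conventions $\langle\pi^0|\bar s\gamma^\mu d|K^0\rangle=(p+k)^\mu/\sqrt2$ at lowest order, and
$$K_L=\big[(1+\varepsilon)K^0+(1-\varepsilon)\bar K^0\big]/\sqrt2 .$$
The calculation has three steps.

*Step 1: the weak vertex.* The nonleptonic Lagrangian is
$$F^4\Big[G_8(L\cdot L)_{23}+G_{27}\big(L_{23}\cdot L_{11}+\tfrac23L_{21}\cdot L_{13}\big)\Big]+\text{h.c.}$$
Since $L$ is traceless, for neutral fields this reduces to $-GF^4L_{11}\cdot L_{23}+\text{h.c.}$, with $G=G_8-G_{27}$.

We use the standard sign $G<0$ [2,8]. It follows from the SU(3) relation between $G_{27}$ and $B_K>0$, together with the measured relative sign of the two $K\to\pi\pi$ isospin amplitudes. The disputed sign of the $K_L\to\gamma\gamma$ amplitude is not needed. The small phase of $G$ is absorbed in $\varepsilon$.

Inserting (2), the vertices for $K^0\to\pi^0\pi^{0*}$ and $K^0\to\pi^0\eta^*$ are
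$$V_\pi=-\frac{iGFM^2}{\sqrt2}(2-r^2-z),\qquad V_\eta=\frac{iGFM^2}{\sqrt6}(2+r^2-3z).\tag{3}$$

*Step 2: the leptonic vertex.* For $[U,Q]=0$, the two-photon part of the anomaly and its leptonic counterterms [9] depend on the mesons only through $\operatorname{tr}(Q^2L)=\partial X_{11}/3$. This is linear in the fields, so only $\pi^0$ and $\eta$ poles occur. Loop and counterterms combine into the vertex
$$\kappa\,\partial_\mu X_{11}\,j^\mu,\qquad \kappa=\frac{\alpha^2}{4\pi^2}\mathcal A(z).\tag{4}$$
With $y=(1-\beta)/(1+\beta)$, the known loop function is
$$\mathcal A=\frac1\beta\Big[\mathrm{Li}_2(-y)+\frac{\ln^2y}{4}+\frac{\pi^2}{12}+\frac{i\pi}{2}\ln y\Big]+3\ln\frac{m_\ell}{\mu}-\frac52+\chi(\mu),\tag{5}$$
and $\chi(0.77\,\text{GeV})=2.69(10)$ [10].

The sign in (4) is fixed by eqs. (21) and (22) of [10]: an interaction $C_A\,\bar q\frac{\tau^3}{2}\gamma^\mu\gamma_5q\,j_\mu$ shifts $\mathcal A$ by $-4\pi^2F^2C_A/\alpha^2$. In our conventions this quark current equals $-F\partial^\mu\pi^0$.

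*Step 3: the $K_L$ amplitude.* By (4), the virtual $\pi^0$ decays with amplitude $\mathcal M_\pi=-i\kappa\,q\cdot j/F$, and $\mathcal M_\eta=\mathcal M_\pi/\sqrt3$. The pole diagrams sum to
$$-\sum_{a=\pi,\eta}\frac{V_a\mathcal M_a}{q^2-m_a^2}=\frac{G\kappa}{\sqrt2}\,C(z)\,q\cdot j .$$
Using $m_\eta^2/M^2=r_\eta^2=(4-r^2)/3$,
$$C(z)=\frac{2-r^2-z}{z-r^2}-\frac{2+r^2-3z}{3(z-r_\eta^2)}=\frac{2(1-r^2)}{z-r^2}+\frac{2(1-r^2)}{3(z-r_\eta^2)} .\tag{6}$$
As a check, this is the function found in [11] for $K_S\to\pi^0\gamma\gamma$, whose predicted rate agrees with experiment [12].

The $\bar K^0$ amplitudes have the opposite sign and conjugate couplings, because of the factor $i$ in (2). Therefore
$$\boxed{P(z)=i\operatorname{Im}c\;\frac{(1-r^2)f_0(z)}{z}+\varepsilon\,G\,\frac{\alpha^2}{4\pi^2}\,\mathcal A(z)\,C(z)}\tag{7}$$
The second term is the new contribution. For electrons it matters only at the pion pole, which experiments cut away. For muons the pole lies below threshold and its tail covers the whole spectrum.

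One further term exists at this order. For neutral fields, the weak counterterms amount to a real shift of $c$ [6], so they add $\varepsilon\operatorname{Re}c_{\rm eff}$ to $i\operatorname{Im}c$. The same constant gives
$$\Gamma(K_L\to\mu^+\mu^-)=\frac{2}{\pi}\,\beta MF_K^2m_\mu^2\,(\operatorname{Re}c_{\rm eff})^2 .$$
The measured non-absorptive branching ratio, about $0.3\cdot10^{-9}$ [13], corresponds to $|\operatorname{Re}c_{\rm eff}|\approx10^{-11}\,\text{GeV}^{-2}$. This changes $\Gamma_P$ by 0.5%, and we count twice that as an error.

### 1.3 The $K_L\to\pi^0\mu^+\mu^-$ decay in the SM

The pion pole makes up about 90% of (6), and its residue is fixed to all orders by the on-shell $K\to\pi^0\pi^0$ amplitude. We therefore write
$$C(z)=\frac{2(1-r^2)\,e^{i\varphi}}{z-r^2}+R,\tag{8}$$
with the following inputs.

- The $K_S\to\pi^0\pi^0$ width gives $2|G|FM^2(1-r^2)=3.665\cdot10^{-7}$ GeV, so $G=-8.67\cdot10^{-6}\,\text{GeV}^{-2}$.
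- The rescattering phase is $\varphi=\arg(e^{i\delta_0}-\sqrt2\,\omega e^{i\delta_2})=42^\circ$. Here $\omega=0.045$ is the ratio of isospin amplitudes, $\delta_0\approx39^\circ$ and $\delta_2\approx-9^\circ$ [14].
- The remainder $R$ is nearly constant in the physical region. Eq. (6) gives $R\approx-0.64$.

Let $\rho(z)$ be the ratio of the second term of (7) to the first, and let $\langle\cdots\rangle$ denote the average over the short-distance spectrum. The rate is multiplied by $1+2\operatorname{Re}\langle\rho\rangle+\langle|\rho|^2\rangle$. For $\varepsilon=2.228\cdot10^{-3}e^{i43.5^\circ}$,
$$\rho=4.23\cdot10^{-3}\,e^{-i46.5^\circ}\,\mathcal A\,(e^{i\varphi}u+Rv),$$
$$u=\frac{2z}{(z-r^2)f_0},\qquad v=\frac{z}{(1-r^2)f_0}.$$

The integrands have square-root zeros at both ends of the interval $0.1803<z<0.5311$ and are otherwise smooth. The three-point Gauss–Chebyshev rule of the second kind is thus adequate, and can be followed by hand:

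| $z$ | weight in $\langle\cdots\rangle$ | $\mathcal A$ | $u$ | $v$ |
|---|---|---|---|---|
| 0.232 | 0.419 | $-4.16-3.41i$ | 2.99 | 0.255 |
| 0.356 | 0.441 | $-3.75-3.90i$ | 2.51 | 0.383 |
| 0.480 | 0.140 | $-3.41-4.26i$ | 2.30 | 0.504 |

This rule gives $\int dz\,\beta\beta_\pi f_0^2/z=0.292$, hence a short-distance $0^{-+}$ branching ratio of $2.22\,w^2\cdot10^{-12}$. The $1^{++}$ rate follows on replacing $z|P|^2m_\ell^2$ in (1) by $(\operatorname{Im}c)^2M^2\beta^2\beta_\pi^2f_+^2/6$, and is $0.30\,w^2\cdot10^{-12}$. The sum of the two coefficients, 2.52, reproduces the value 2.53 of [2].

From the table, $\langle\mathcal Au\rangle=-10.46-9.97i$ and $\langle\mathcal Av\rangle=-1.32-1.32i$. Thus
$$\operatorname{Re}\langle\rho\rangle=4.23\cdot10^{-3}\,\big[14.45\cos(177^\circ+\varphi)-1.87\operatorname{Re}R\big],\tag{9}$$
where $\operatorname{Im}R$ has dropped out almost completely. Also $\langle|\rho|^2\rangle=0.003$. The rate changes by $-11\%$ at strict leading order ($\varphi=0$), and by $-8.2\%$ with the physical phase.

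Higher chiral orders can only be estimated.

- For a soft pion ($z=1$), current algebra equates $C$ to the reduced $K_L\to\gamma\gamma$ amplitude, which is $\pm0.9$ [6]. Then $\operatorname{Re}R(1)=-0.6$ or $-2.4$, against $-2$ from (6). We accordingly vary $\operatorname{Re}R$ by $\pm1.5$, which gives $\pm2.4\%$.
- We vary $\chi$ by $\pm1$, ten times its quoted error, to allow for mass corrections to (5). This gives $\pm2.1\%$.
- The local term of Section 1.2 adds $\pm1\%$.

In quadrature,
$$\mathcal B_P=\big[2.22\,w^2+(0.13\pm0.05)\,w+0.003\big]\cdot10^{-12},\qquad \frac{\delta\mathcal B_P}{\mathcal B_P}\Big|_{\rm SM}=-(8\pm3)\% .\tag{10}$$
As in [2], ordinary radiative corrections are not included.

The top-quark loop function is now known to better than 1% [7], so the correction in (10) is several times the short-distance uncertainty of this wave. The total muon rate falls by only 0.6%, far less than its present error from $K_S\to\pi^0\ell^+\ell^-$.

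Eq. (7) also shows that $P\ne0$ without direct CP violation. The parity-odd muon polarization contains the interference of $P$ with the vector and scalar amplitudes. It is therefore not an exact null test of direct CP violation, as had been concluded in [15].

## 2. New Physics in the charged-lepton modes

A tensor current cannot annihilate a pseudoscalar meson. For this reason helicity-allowed tensor operators are left unconstrained in [1], and they are still omitted from analyses of $K\to\ell^+\ell^-$ [16]. The argument holds only at order $\alpha^0$.

Voloshin observed that photon exchange turns tensor operators into scalar ones, and this has been applied to charged currents and to lepton flavor violation [17]. We apply it to $s\to d\ell^+\ell^-$, where to our knowledge the resulting bounds have not been given.

### 2.1 New Physics in $K_L\to\ell^+\ell^-$ decays

**Operators and charge conjugation:** The most general tensor interaction, together with the scalar one it induces, is
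$$\mathcal L=\sum_{ij=sd,\,ds}\Big[T_{ij}(\bar q_i\sigma^{\mu\nu}P_Rq_j)(\bar\ell\sigma_{\mu\nu}P_R\ell)+S_{ij}(\bar q_iP_Rq_j)(\bar\ell P_R\ell)\Big]+\text{h.c.}$$
Define $T_\pm=T_{sd}\pm T_{ds}$ and $S_+=S_{sd}+S_{ds}$, at $\mu_0=2$ GeV.

Neglecting $\varepsilon$, both $K_L$ and $\pi^0$ are C-even. Scalar and pseudoscalar densities are C-even, while the tensor current is C-odd. Hence $K_L\to\pi^0\ell^+\ell^-$ depends on $T_-$ and $S_+$, and $K_L\to\ell^+\ell^-$ on $S_+$ alone.

**Mixing through one photon:** Attach a photon of large momentum $l$ to either leg of a bilinear with Dirac structure $\Gamma$ and charge $Q_f$. The result is
$$\frac{eQ_f\,l_\alpha}{l^2}\big(\gamma^\rho\gamma^\alpha\Gamma-\Gamma\gamma^\alpha\gamma^\rho\big)=-\frac{ieQ_f\,l_\alpha}{l^2}\{\sigma^{\rho\alpha},\Gamma\}.$$
Joining the quark and lepton bilinears and averaging over directions gives
$$\frac{\alpha Q_dQ_\ell}{16\pi}\,\{\sigma^{\rho\alpha},\Gamma\}\otimes\{\sigma_{\rho\alpha},\Gamma\}\int\frac{dl_E^2}{l_E^2}.$$

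For $\Gamma=\sigma^{\mu\nu}P_R$, the anticommutator is $8P_R$ times the rank-three projector on self-dual tensors. The contraction is therefore $192\,P_R\otimes P_R$. With $Q_dQ_\ell=1/3$ and the usual QCD anomalous dimensions,
$$\frac{dS}{d\ln\mu}=-\frac{2\alpha_s}{\pi}S-\frac{8\alpha}{\pi}T,\qquad \frac{dT}{d\ln\mu}=\frac{2\alpha_s}{3\pi}T,$$
in agreement with [18].

Let $x=\alpha_s(\mu_0)/\alpha_s(M_Z)$. For five flavors the leading-logarithmic solution is
$$S_+=x^{12/23}S_+(M_Z)+\xi\,T_+,\qquad \xi=\frac{16\,\alpha}{13\,\alpha_s(\mu_0)}\big(x^{39/23}-1\big).\tag{11}$$
One-loop running from $\alpha_s(M_Z)=0.118$ gives $x=2.22$ and $\xi=0.098$.

Photons below $\mu_0$ add no large logarithm. The kaon is neutral, and the Ward identity removes the region collinear to a lepton. Cutting off their contribution at $m_\rho$ gives the estimate $(8\alpha/\pi)\ln(\mu_0/m_\rho)=0.018$. Allowing also for subleading logarithms, we take $\xi=0.11\pm0.03$ and use the lower end, 0.08, in all bounds.

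**Bounds:** With $F_K=110.1$ MeV, $m_s=93.5$ MeV and $m_d=4.7$ MeV, the scalar amplitude alone would give
$$\mathcal B_S(K_L\to e^+e^-)=\frac{\tau_LF_K^2M^5\,|S_+|^2}{32\pi(m_s+m_d)^2}=2.97\cdot10^{13}\,\text{GeV}^4\,|S_+|^2 .$$

The measured branching ratio is $8.7^{+5.7}_{-4.1}\cdot10^{-12}$ [19], and we take $2\cdot10^{-11}$ as its upper limit. The SM value, $8.46(37)\cdot10^{-12}$ [13], is below $10^{-11}$. For any relative phase, the triangle inequality then gives $\mathcal B_S<(\sqrt2+1)^2\cdot10^{-11}$. For a pure tensor interaction at $M_Z$,
$$\boxed{|S_+|<1.4\cdot10^{-12}\,\text{GeV}^{-2},\qquad |T_+|<1.8\cdot10^{-11}\,\text{GeV}^{-2}}\tag{12}$$

The same argument applies to muons, using the non-absorptive rates. At two standard deviations these are below $0.6\cdot10^{-9}$ in experiment and $1.8\cdot10^{-9}$ in the SM [13]. With a phase-space factor of at least $\beta^3=0.74$, one finds $|T_+^{\mu}|<2\cdot10^{-10}\,\text{GeV}^{-2}$.

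These limits can be evaded by a cancellation against another operator. In (11) this requires $S_+/T_+\approx-0.06$ at $M_Z$, whereas the Fierz transform of a scalar-leptoquark exchange gives $\pm4$.

### 2.2 New Physics in $K_L\to\pi^0\ell^+\ell^-$ decays

**Vector versus axial couplings:** Assume lepton universality and, as in [2], neglect the $2^{++}$ wave. At fixed $z$, the vector contributions to the muon and electron rates are in the ratio $\beta(3-\beta^2)/2$, with $\beta$ the muon velocity. They cancel, whatever their form factor, in
$$D=\mathcal B^{\mu\mu}-\int_{z>4m_\mu^2/M^2}dz\;\frac{\beta(3-\beta^2)}{2}\,\frac{d\mathcal B^{ee}}{dz}.$$
The subtracted axial term is $1.09\,w^2\cdot10^{-12}$. Using (10),
$$D=\big[1.43\,w^2+(0.13\pm0.05)\,w+0.003\big]\cdot10^{-12}+\mathcal B^{\mu\mu}_{\rm CPC},\tag{13}$$
where the last term is the CP-conserving rate.

The bracket is what separates axial from vector New Physics in [1,2], where only its first term appears. In the SM it is now $(13\pm5)\%$ smaller. It also depends on the sign of $w$, to which the unpolarized rates were previously blind.

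**Tensor couplings:** Up to a phase,
$$\langle\pi^0|\bar s\sigma^{\mu\nu}d|K^0\rangle=\frac{\sqrt2f_T}{M(1+r)}\,(k^\mu p^\nu-k^\nu p^\mu),$$
with $f_T\approx0.417/(1-0.27z)$ from lattice QCD [20]. For massless leptons, the spin-summed squared amplitude is
$$\frac{2\,|T_-|^2f_T^2M^4}{(1+r)^2}\,z\,\beta_\pi^2\cos^2\theta,$$
where $\theta$ is the lepton angle in the dilepton frame. The tensor and scalar interactions on their own therefore give
$$\mathcal B^{ee}_T=\frac{\tau_LM^5|T_-|^2}{384\pi^3(1+r)^2}\int dz\,z\beta_\pi^3f_T^2=4.9\cdot10^{8}\,\text{GeV}^4\,|T_-|^2,$$
$$\mathcal B^{ee}_S=\frac{\tau_LM^7(1-r^2)^2|S_+|^2}{2048\pi^3(m_s-m_d)^2}\int dz\,z\beta_\pi f_0^2=6.2\cdot10^{10}\,\text{GeV}^4\,|S_+|^2 .$$
The two integrals are 0.0040 and 0.062.

These rates allow a comparison with the direct limits, ignoring differences in acceptance.

- The KTeV limit $\mathcal B^{ee}<2.8\cdot10^{-10}$ [21] means $|T_-|<7.5\cdot10^{-10}\,\text{GeV}^{-2}$.
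- By isospin, the tensor width of $K^+\to\pi^+e^+e^-$ is that of the $K_L$ with $|T_-|^2$ replaced by $|T_-|^2+|T_+|^2$. E865 restricts it to 2% of the observed rate [22], so $|T_+|<7\cdot10^{-9}\,\text{GeV}^{-2}$.

Eq. (12) improves the second limit by a factor of about 400.

Now set $t=|T_-/T_+|$, which equals 1 if either of the two tensor operators acts alone. Inserting (12),
$$\boxed{\mathcal B^{ee}_S+\mathcal B^{ee}_T\lesssim(2+1.5\,t^2)\cdot10^{-13}}\tag{14}$$
The first term includes a 30% margin in amplitude, since the non-logarithmic part of $\xi$ differs between two- and three-body decays. The neglected effects of $\varepsilon$ are of relative size $|\varepsilon|t$.

For $t=1$, (14) is about 1% of the SM rate (for constructive interference) and 800 times below the KTeV limit. Reaching that limit requires $t\gtrsim40$, so that $T_{ds}$ and $-T_{sd}$ must agree to about 5%. This antisymmetric direction is protected by charge conjugation and remains open.

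For lepton-universal couplings the muon mode follows. At fixed $z$, the $0^{++}$, $0^{-+}$, $1^{--}$ and $1^{+-}$ rates from these operators acquire factors $\beta^3$, $\beta$, $\beta(3-2\beta^2)$ and $\beta^3$, none of which exceeds $\sqrt2$. For $t=1$, and in units of $10^{-11}$, the triangle inequality gives
$$\Big|\sqrt{\mathcal B^{\mu\mu}}-\sqrt{\mathcal B^{\mu\mu}_{V,A}}\Big|\lesssim0.23,$$
where $\mathcal B^{\mu\mu}_{V,A}$ is the rate without tensor operators. Unless the couplings are tuned, the tensor region in Fig. 2 of [1] thus shrinks to a narrow border around the vector and axial-vector region.

## 3. Conclusion

The SM amplitude for $K_L\to\pi^0\mu^+\mu^-$ contains the additional term in (7). Its effect on the total rate is small, but it lowers the pseudoscalar wave by $(8\pm3)\%$ and the axial part of the muon–electron splitting by $(13\pm5)\%$, the errors being estimates of higher chiral orders. Beyond the SM, $K_L\to e^+e^-$ probes tensor interactions at scales above 200 TeV. A large tensor effect in $K_L\to\pi^0e^+e^-$ would require a cancellation between independent couplings.
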